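# A perimeter law for the storage of quantized vortices in polariton superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many same-sign quantized vortices a resonantly driven polariton superfluid can store in a convex region left dark by the pump. For every pump, circulation and loss are bounded together by the perimeter of that region. Conversely, we construct pumps that reach this bound within a constant factor. They hold singly quantized vortices with individually chosen positions and signs, in a subsonic steady state whose perturbations decay at the bare cavity rate. The capacity of a dark disk is therefore of the order of the laser detuning divided by the linewidth. An elongated region stores arbitrarily many vortices at a fixed, sufficiently small loss rate. All results are proved for the full driven-dissipative Gross–Pitaevskii equation.

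**Introduction.** Microcavity polaritons form an interacting fluid of light that can be fed by a resonant laser and flows without scattering below its speed of sound [1,2]. The laser locks the phase wherever it shines. Vortices with a free phase therefore live in dark regions, which the fluid must supply with particles to make up for the cavity losses.

Trapping of vortex–antivortex pairs in the shadow of a mask was proposed in [3] and observed in [4]. Same-sign vortices were then obtained as a chain of eight between a Laguerre–Gauss beam and a central pump [5]. Boulier *et al.* [6] stored up to five in the dark center of four tilted pumps, their number following the injected angular momentum. More recent work has produced a charge-four vortex in an illuminated fluid [7] and vortices in stirred, non-resonantly pumped condensates [8,9]. On the theoretical side, the charge of a giant vortex under non-resonant pumping is limited by a Kelvin–Helmholtz instability [10], and losses are known to make superflow fragile outside a resonant pump spot [11]. Ginzburg–Landau states with a diverging number of vortices have been obtained by energy minimization [12,13], a method that is unavailable in the presence of loss. To our knowledge, neither the storage capacity of a dark region nor the existence of stable states with many vortices in it has been established.

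Here we address both questions. We prove a bound valid for all pumps, and we give a pumping scheme that attains its scaling with any number of vortices.

**Pumping scheme.** A continuous laser of energy $\mu>0$ above the bottom of the lower polariton branch illuminates the cavity outside a bounded convex region $\mathcal D$, of area $A$ and perimeter $P$. Its amplitude and phase may be shaped freely, but no light enters $\mathcal D$. We measure lengths in units of $\hbar/\sqrt{2m^*\mu}$, times in $\hbar/\mu$ and densities in $\mu/g$. The only material parameter left is

$$\varepsilon=\hbar\gamma/2\mu ,$$

where $\gamma$ is the polariton decay rate.

**Theoretical method.** We use the same mean-field model as [6]. In the frame of the laser it reads

$$i\partial_t\psi=-\nabla^2\psi+(|\psi|^2-1-i\varepsilon)\psi+F,\qquad F=0\ \text{in }\mathcal D. \tag{1}$$

Write $\psi=\rho e^{i\varphi}$, $n=\rho^2$ and $\mathbf k=\nabla\varphi$. Where $F=0$, a steady state obeys

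$$\nabla\cdot(n\mathbf k)=-\varepsilon n,\qquad \nabla^2\rho=\rho\,(n+k^2-1). \tag{2}$$

The local Mach number is $M=\sqrt{2k^2/n}$.

We say that a steady state *stores $N$ vortices at depth $d$* if:

- its zeros in $\mathcal D$ are $N$ nondegenerate points, each at least $d$ from the edge;
- $M\le1$ in $\mathcal D$ outside the disks of radius 3 around these points.

This is the kind of Mach number map measured in [6]. We call the state *stable* if all sufficiently small perturbations in $H^1(\mathbb R^2)$ decay as $e^{-\varepsilon t}$, that is, at the rate $\gamma/2$. Proofs are in the Supplementary material.

**Results.** The flow along the edge must carry the circulation, the flow across it must replace the lost particles, and both must fit below the speed of sound. This gives the first result.

**Theorem 1.** *Let $d>3$. If a steady state stores $N\ge1$ vortices of the same sign at depth $d$, then, whatever the pump,*

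$$(2\pi-23\pi\varepsilon)N+\varepsilon A\le(\kappa+\varepsilon d)P, \tag{3}$$

*where $\kappa=\sqrt{2/3}\,[1+\tfrac32\beta(1+\beta)]$ and $\beta=4\pi^2/(d-3)^2$.*

For small loss and large depth, the bound becomes $2\pi N+\varepsilon A\le\sqrt{2/3}\,P$. The second result is a converse.

**Theorem 2.** *For each $d\ge4$ there is $a_0(d)$ such that the following holds for all $a\ge a_0(d)$. Let $\mathcal D$ be smooth, with boundary curvature and its arclength derivative at most $1/a$ in modulus, and let $0<\varepsilon A\le P/a$. Choose any points $x_1,\dots,x_N\in\mathcal D$ that are at least $a$ apart and lie between 4 and $d$ from the edge. Choose any signs $s_j=\pm1$.*

*Then there is a smooth pump, vanishing in $\mathcal D$ and with $|F|\le C$, for which (1) has a stable steady state storing exactly $N$ vortices. The $j$-th vortex has charge $s_j$ and lies within $C/a$ of $x_j$. The constant $C$ depends only on $d$.*

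Neither the spacing nor the peak pump intensity grows with $N$. The pump phase winds $\sum_js_j$ times around the dark region, so the net charge is set by the injected circulation.

To compare the two theorems, take $a=a_0(d+1)$, which we may assume exceeds $2(d+1)$. The curve at depth $d+1$ is convex and has length at least $P/2$. A disk of radius $a$ covers at most $2\pi a$ of it, so a maximal $a$-separated subset has at least $P/4\pi a$ points. Under the curvature hypothesis, stable storage at depth $d$ is therefore possible whenever

$$2\pi N+\varepsilon A\le P/2a. \tag{4}$$

This is the necessary condition (3) with different constants.

Now fix a smooth convex shape and optimize over its size and over all pumps. Let $\mathcal I=P^2/4\pi A$, which equals 1 for a disk. We maximize (3) over $P$, and apply Theorem 2 at the size where $\varepsilon A=P/a$. For small $\varepsilon$, the largest number of same-sign vortices stably stored at depth $d$ satisfies

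$$\left\lfloor\frac{\mathcal I}{a^2\varepsilon}\right\rfloor\le N_{\max}\le\frac{(\kappa+\varepsilon d)^2}{2-23\varepsilon}\,\frac{\mathcal I}{\varepsilon}. \tag{5}$$

Thus **the capacity scales as $\mathcal I\,\mu/\hbar\gamma$**. As $\varepsilon\to0$ and then $d\to\infty$, the ceiling becomes $\tfrac23\mathcal I\mu/\hbar\gamma$.

Elongation removes the ceiling. A rounded channel of width of order $a$ meets the hypotheses of Theorem 2 at every length, once $\varepsilon$ is below a fixed threshold. It stores a number of vortices proportional to its length.

The parameters of [6] give $\hbar\gamma\simeq0.055$ meV and $\mu\simeq0.38$ meV, including the kinetic energy of the injected polaritons. The limiting ceiling for a disk is then about 4.6, and up to five vortices were seen. This agreement is only suggestive, since the corrections in (3) are large for so small a system.

**Conclusion.** Storage of quantized vortices in a dark polariton superfluid obeys a perimeter law. It can be extended from a few vortices to any number, each with its own position and sign, with a capacity whose dependence on loss and shape is optimal.

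Our results are limited to the scalar mean-field model. The constant $a_0(d)$ comes from a compactness argument and is not computed, so the prefactors in (5) do not match. The vortices occupy a belt of arbitrary but fixed depth along the edge, and the basin of attraction may shrink as the region grows. Finding the sharp prefactor remains open.

## Supplementary material

**A. Proof of Theorem 1.** Let $\delta$ be the distance to the edge, $b=d-3$, and $\mathcal N=\int_{\delta>b}n$. In the belt $0<\delta<b$ the flow is subsonic and has no zero. Each level curve of $\delta$ in the belt has length at most $P$ and encloses all the vortices. Quantization of the circulation and (2) give

$$\oint|k_\parallel|\ge2\pi N,\qquad\oint n|k_\perp|\ge\varepsilon\mathcal N. \tag{S1}$$

Set $p=3n/2$ and $q=3k^2$, so that $M\le1$ means $q\le p$. Then

$$\sqrt3\,(|k_\parallel|+p|k_\perp|)\le\sqrt{q(1+p^2)}\le\sqrt2\,[1+p(n+k^2-1)]. \tag{S2}$$

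The first inequality is Cauchy–Schwarz. The second states that

$$H(q):=\sqrt{q(1+p^2)/2}-pq/3\le1-p+2p^2/3 .$$

If $p\le3/2$, $H$ increases on $[0,p]$. At $q=p$ the claim follows from

$$(1-p+p^2)^2-\tfrac12p(1+p^2)=(p-1)^2(p^2-\tfrac12p+1)\ge0 .$$

If $p>3/2$, then $\max H=3(1+p^2)/8p\le3p/8+1/4\le1-p+2p^2/3$.

Let $h=\sin(\pi\delta/b)$ and $Z=\int_0^bh^4d\delta=3b/8$. In $L^2$ of the belt, $\|h^2\|\le\sqrt{PZ}$ and $\|4|\nabla h|^2\|\le\beta\sqrt{PZ}$. Multiply the second equation in (2) by $h^4\rho$, integrate by parts and complete the square:

$$\int h^4n(n+k^2-1)\le4\int nh^2|\nabla h|^2\le\beta\sqrt{PZ}\,\|nh^2\| .$$

Dropping $k^2$ gives $\|nh^2\|\le(1+\beta)\sqrt{PZ}$, so the left side is at most $\beta(1+\beta)PZ$. Integrating (S2) against $h^4$ and using (S1), we find

$$2\pi N+\tfrac32\varepsilon\mathcal N\le\kappa P. \tag{S3}$$

Now let $h$ be the minimum of 1 and the distance to the union of $\{\delta\le b\}$ and the core disks of radius 3. Multiplying the same equation by $h^2/\rho$ gives $\int h^2(n+k^2-1)\ge-\int|\nabla h|^2$. Since $k^2\le n/2$ on the support of $h$,

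$$\tfrac32\mathcal N\ge\int h^2-\int|\nabla h|^2\ge[A-(b+1)P-16\pi N]-[P+7\pi N].$$

Inserting this in (S3) proves (3). ∎

**B. One vortex near an edge.** In the rest of the proof, $c$ and $C$ are positive constants depending only on $d$. On a convex domain, $\delta$ is the distance to its boundary and $T=1+\delta$. The energy of a perturbation $w$ of $\psi$ is governed by

$$Q_\psi(w)=\int|\nabla w|^2+(|\psi|^2-1)|w|^2+2(\mathrm{Re}\,\bar\psi w)^2 .$$

For real cutoffs with $\sum h_i^2=1$, we have the localization formula

$$Q_\psi(w)=\sum_iQ_\psi(h_iw)-\int\sum_i|\nabla h_i|^2|w|^2. \tag{S4}$$

Let $U=f(|x|)e^{i\arg x}$ be the standard vortex, which solves $\nabla^2U+(1-|U|^2)U=0$. We use two published facts.

1. For $r>0$ one has $0<f<1$. Moreover $f'(0)>0$, and $|\partial_r^m\ln f|\le C_mr^{-2-m}$ for $r\ge1$, by the asymptotic expansion of $f$ [14].
2. $Q_U(w)\ge0$ for every compactly supported $w\in H^1(\mathbb R^2)$ [15].

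The function $r/\sqrt{r^2+4}$ is a subsolution of the equation for $f$. The maximum principle, applied to its ratio with $f$, gives $f^2\ge r^2/(r^2+4)$. Hence $U$ has $M^2\le2(r^2+4)/r^4$.

Suppose that $\psi$ solves (2), and that $w=\psi\zeta$, with $\zeta=u+i\chi$, is supported away from its zeros and vanishes on the boundary. Integration by parts gives

$$Q_\psi(w)=\int n\left(|\nabla\zeta|^2+2nu^2+4u\,\mathbf k\cdot\nabla\chi-2\varepsilon u\chi\right).$$

The first three terms in parentheses sum to at least $(1-M)(|\nabla\zeta|^2+2nu^2)$. Also $2\varepsilon|u\chi|\le\varepsilon T(u^2+\chi^2/T^2)$. On convex domains Hardy's inequality reads $\int|\nabla\zeta|^2\ge\frac14\int|\zeta|^2/\delta^2$ [16]. Therefore

$$Q_\psi(w)\ge c\int T^{-2}|w|^2, \tag{S5}$$

provided that $2/3\le n\le2$, $M\le2/3$ and $\varepsilon T$ is small on the support of $w$. These conditions hold for $U$ on $|x|\ge3$.

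**Lemma.** *Let $\Pi$ be a half-plane containing the origin at distance at most $d+5$ from its edge.*

*(a) $Q_U(w)\ge c\int_\Pi T^{-2}|w|^2$ for all compactly supported $w\in H_0^1(\Pi)$.*

*(b) There is $\sigma=\sigma(d)\in(0,1/2)$ with the following property. If $w$ solves the equation linearized about $U$ in $\Pi$, vanishes on the edge, and is $O(|x|^\sigma)$ at infinity, then $w=0$.*

*Proof.* (a) It suffices to treat the largest half-plane, since the weights are comparable. Apply (S4) with a transition on $3<|x|<4$, using fact 2 inside and (S5) outside:

$$Q_U(w)\ge c\int T^{-2}|w|^2-C\int_{|x|<4}|w|^2 .$$

Suppose that $Q_U(w_i)\to0$ while $\int T^{-2}|w_i|^2=1$. Since $1-f^2\le CT^{-2}$, the norms $\|\nabla w_i\|$ are bounded. A subsequence, extended by zero, converges in $L^2_{\rm loc}$ to some $w$, and $w\ne0$ by the last inequality.

By fact 2, the bilinear form obeys $|Q_U(w_i,v)|^2\le Q_U(w_i)Q_U(v)\to0$ for every test function $v$ on the *whole plane*. So $w$ solves the linearized equation everywhere and is real-analytic. It vanishes outside $\Pi$, a contradiction.

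(b) For a solution, $Q_U(hw)=\int|\nabla h|^2|w|^2$. Take $h=1$ on $|x|<L$, falling linearly to 0 at $|x|=2L$. Set $I(L)=\int_{|x|<L}T^{-2}|w|^2$. For $L\ge1$, part (a) gives

$$I(L)\le CL^{-2}\int_{L<|x|<2L}|w|^2\le C'[I(2L)-I(L)].$$

The first inequality gives $I(L)=O(L^{2\sigma})$, and the whole chain gives $I(2L)\ge(1+1/C')I(L)$. If $4^\sigma<1+1/C'$, then $I\equiv0$. ∎

**C. Trial state.** Put $\lambda=1/a$. We work on the convex set $\Omega$ of points within distance 5 of $\mathcal D$, and $T$ now refers to $\Omega$. The width of a planar convex set is at most three times its inradius, and the inradius is at most $2A/P$. The width $W$ of $\Omega$ thus satisfies $\varepsilon W\le C\lambda$, and so $\varepsilon T\le C\lambda$. The $O(\cdot)$ bounds in this section may be differentiated, each derivative gaining a factor $1/T$.

*Inflow.* Let $y\in[-W/2,W/2]$ be the coordinate across the width. Let $K$ be the analytic solution of $[K(1-K^2)]'=-(1-K^2)$ with $K(0)=0$. Define $\psi_0=\rho_0e^{i\varphi_0}$ by

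$$\partial_y\varphi_0=K(\varepsilon y),\qquad\rho_0^2=1-K(\varepsilon y)^2 .$$

Then $\ln\rho_0$ and $\nabla\varphi_0$ are $O(\lambda)$. The residual

$$E(\psi)=\nabla^2\psi/\psi+1-|\psi|^2+i\varepsilon$$

is $E(\psi_0)=\partial_y^2\rho_0/\rho_0=O(\lambda T^{-2})$.

*Vortices.* Let $r_j=|x-x_j|$ and $r=\min_jr_j$. For $r\ge1$ we have $T\le Cr$. Let $y_j$ lie at distance $a$ outside $\Omega$, on the normal through $x_j$. Define $V=\rho_1e^{i\varphi_1}$ by

$$\varphi_1=\sum_js_j[\arg(x-x_j)-\arg(x-y_j)],\qquad\ln\rho_1=\sum_j\eta(r_j/a)\ln f(r_j),$$

where the smooth cutoff $\eta$ equals 1 on $[0,\frac14]$ and 0 beyond $\frac12$.

In $\Omega$ we have $|x-y_j|\ge(r_j+a)/4$. The $j$-th term of $\nabla\varphi_1$ therefore has modulus

$$\frac{|x_j-y_j|}{r_j\,|x-y_j|}\le\frac{8a}{r_j(r_j+a)},$$

and each derivative gains a factor $C/r_j$. The $x_j$ are $a$-separated and follow a convex curve, so a disk of radius $L$ contains at most $C(1+L/a)$ of them. Summing over dyadic shells gives, for $r\ge1$ and *uniformly in $N$*,

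$$\nabla\varphi_1=O(1/r),\qquad\ln\rho_1=O(1/r^2).$$

The same sum shows that $V=U_je^{i\vartheta}$ for $r_j\le a/4$, with $\vartheta$ harmonic and $\nabla\vartheta=O(\lambda)$. Here $U_j$ is $U(x-x_j)$ or its conjugate, according to $s_j$.

*Residual.* The trial state is $\Psi=\psi_0V$. With $E_1=\nabla^2V/V+1-\rho_1^2$, its residual is

$$E=E(\psi_0)+E_1+2\frac{\nabla\psi_0}{\psi_0}\cdot\frac{\nabla V}{V}-(1-\rho_0^2)(1-\rho_1^2).$$

For $r_j\le a/4$, $E_1=2i\nabla U_j\cdot\nabla\vartheta/U_j-|\nabla\vartheta|^2$. For $r\ge a/4$, $\mathrm{Re}\,E_1=O(r^{-2})$ and $\mathrm{Im}\,E_1=O(r^{-4})$. The imaginary part of the cross term is $2\nabla\varphi_0\cdot\nabla\ln\rho_1+2\nabla\ln\rho_0\cdot\nabla\varphi_1$. Altogether,

$$\mathrm{Re}\,E=O(\lambda/T),\quad\mathrm{Im}\,E=O(\lambda/T^2)\quad(r\ge1);\qquad\Psi E=O(\lambda)\quad(r\le3). \tag{S6}$$

**D. Exact state.** As in [17], we correct the trial state additively in the cores and multiplicatively outside. Let $w=0$ on $\partial\Omega$ and $\zeta=w/\Psi=u+i\chi$. With a smooth cutoff $h$ equal to 1 for $r\le1$ and 0 for $r\ge2$, set

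$$\psi=h(\Psi+w)+(1-h)\Psi e^\zeta .$$

The equation to solve is

$$e^{-(1-h)\zeta}\,[\nabla^2\psi+(1-|\psi|^2+i\varepsilon)\psi]=\Psi E+\mathcal Lw+\mathcal R(w)=0,$$

where $\mathcal L$ is the linear part and $\mathcal R$ the remainder. Write $\Psi=e^{\ell+i\varphi}$ and $\mathbf k=\nabla\varphi$. For $r>2$,

$$\begin{aligned}
\mathrm{Re}(\mathcal Lw/\Psi)&=\nabla^2u-2u+\{2\nabla\ell\cdot\nabla u-2\mathbf k\cdot\nabla\chi+2(1-e^{2\ell})u\},\\
\mathrm{Im}(\mathcal Lw/\Psi)&=\nabla^2\chi+\{2\nabla\ell\cdot\nabla\chi+2\mathbf k\cdot\nabla u\},\\
\mathcal R(w)/\Psi&=(\nabla\zeta)^2-e^{2\ell}(e^{2u}-1-2u).
\end{aligned}\tag{S7}$$

*Norms.* Let $|v|_{m,p}$ be the supremum over $x$ of $T(x)^{-p}$ times the Hölder norm $C^{m,1/2}$ of $v$ on the disk $B(x,T(x)/4)$, rescaled to unit size and restricted to the domain. With $\sigma$ from the Lemma, and weighted norms taken on $r>2$, define

$$\begin{aligned}
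\|w\|_X&=\|w\|_{C^{2,1/2}(r<3)}+|\chi|_{2,\sigma}+|u|_{1,\sigma-1}+|\nabla u|_{1,\sigma-1},\\
\|v\|_Y&=\|v\|_{C^{0,1/2}(r<3)}+|\mathrm{Im}(v/\Psi)|_{0,\sigma-2}+|\mathrm{Re}(v/\Psi)|_{1,\sigma-1}.
\end{aligned}$$

By (S6), $\|\Psi E\|_Y\le C\lambda$. Since $\sigma<1$, the product rule and (S7) give, on the unit ball of $X$,

$$\|\mathcal R(w)-\mathcal R(w')\|_Y\le C(\|w\|_X+\|w'\|_X)\|w-w'\|_X. \tag{S8}$$

*Constant coefficients.* For functions on all of $\Omega$ that vanish on its boundary,

$$|\chi|_{2,\sigma}\le C|\nabla^2\chi|_{0,\sigma-2},\qquad|u|_{1,\sigma-1}+|\nabla u|_{1,\sigma-1}\le C|\nabla^2u-2u|_{1,\sigma-1}. \tag{S9}$$

For the first estimate, $\delta$ is concave, so $\nabla^2T^\sigma\le-\sigma(1-\sigma)T^{\sigma-2}$ in the weak sense. The maximum principle bounds $|\chi|/T^\sigma$, and rescaled Schauder estimates [18] bound the derivatives.

For the second, extend the source across $\partial\Omega$ and convolve it with the Green function of $\nabla^2-2$ in the plane. This kernel and its gradient are integrable and decay exponentially, so they preserve the weighted norms. The solution of the homogeneous equation that restores the boundary value decays exponentially in $\delta$, and it obeys the boundary Schauder estimate. The curvature hypothesis makes all constants uniform.

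*Uniform invertibility.* We claim that $\|w\|_X\le C\|\mathcal Lw\|_Y$ for small $\lambda$.

Multiply $\zeta$ by a cutoff that vanishes for $r\le L$ and equals 1 for $r\ge2L$, and apply (S9). Both $\ell$ and $\mathbf k$ are $O(\lambda+1/r)$, so the terms in braces in (S7) have operator norm at most $C(\lambda+1/L)$. They are absorbed once a large $L$ is fixed. The terms containing derivatives of the cutoff are of first order in $\zeta$ and supported in $r\le2L$. Local Schauder estimates control these terms and the cores, so

$$\|w\|_X\le C\|\mathcal Lw\|_Y+C\sup_{r\le4L}|w| .$$

If the claim failed, there would be configurations with $\lambda\to0$, $\|w\|_X=1$ and $\|\mathcal Lw\|_Y\to0$. Then $|w|\ge c$ somewhere within $4L$ of some $x_j$. Apply a rigid motion, a constant phase factor and, if necessary, complex conjugation. Along a subsequence, $\Omega$ converges to a half-plane and $\Psi$ to $U$. The functions $w$ converge locally to a nonzero solution of the linearized equation, which vanishes on the edge and is bounded by $CT^\sigma$. This contradicts part (b) of the Lemma.

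The operator $\mathcal L$ is the Dirichlet Laplacian plus lower-order terms, so it has Fredholm index zero. The claim therefore makes it invertible. By (S8), the map $w\mapsto-\mathcal L^{-1}[\Psi E+\mathcal R(w)]$ is a contraction on a ball of radius $C\lambda$ in $X$. Its fixed point gives an exact steady solution $\psi$ of the unpumped equation in $\Omega$.

*Zeros and Mach number.* On any disk of fixed radius about $x_j$, $\psi$ is $O(\lambda)$-close in $C^2$ to $U_j$ times a constant phase. It therefore has exactly one zero in $r_j<2$. This zero is nondegenerate, has charge $s_j$, and lies within $C\lambda$ of $x_j$.

For $r\ge2$, the solution has $|n-f(r)^2|\le C\lambda$ and $k\le1/r+C\lambda$. So there are no other zeros, and $M^2\le2(r^2+4)/r^4+C\lambda$. For small $\lambda$ this gives $M<1$ when $r\ge5/2$, and the conditions of (S5) hold when $r\ge3$.

**E. Pump and stability.** We first show that

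$$Q_\psi(w)\ge c\int_\Omega T^{-2}|w|^2\qquad\text{for all }w\in H_0^1(\Omega). \tag{S10}$$

Apply (S4) with $h_j=\cos\alpha(r_j)$ and $h_0=\sin\alpha(r)$. Here $\alpha$ rises from 0 to $\pi/2$, linearly in $\ln r$, on $3\le r\le\Lambda$, where $\Lambda<a/4$. The localization error is at most $C(\ln\Lambda)^{-2}\int T^{-2}|w|^2$.

Estimate (S5) applies to $h_0w$. By convexity, $h_jw$ is supported in the half-plane tangent to $\Omega$ at the boundary point nearest $x_j$. On that support the weights $T$ of the half-plane and of $\Omega$ agree within a factor 2 for small $\lambda$. Part (a) of the Lemma then applies to $h_jw$, with an error $C_\Lambda\lambda\int T^{-2}|h_jw|^2$. Choosing $\Lambda$ large and then $\lambda$ small proves (S10).

*The pump.* Let $z$ be the distance to $\mathcal D$. We extend the solution to a smooth field $\psi_*$ on the plane, equal to $\psi$ in $\mathcal D$.

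- Its modulus is at least $|\psi|$ on $0\le z\le1$, and equals $\sqrt2$ for $z\ge1$.
- Its phase is that of $\psi$ for $z\le4$. Further out, it is continued as a constant along the outward normals and smoothed on the unit scale.

The first two derivatives of $\psi_*$ are uniformly bounded. Define

$$F=\nabla^2\psi_*+(1-|\psi_*|^2+i\varepsilon)\psi_* .$$

Then $\psi_*$ is a steady state of (1), $F=0$ in $\mathcal D$, and $|F|\le C$. For $z>1$ we have $\mathrm{Re}(F/\psi_*)\le-1$. So $F$ has the same winding there as $\psi_*$, namely $\sum_js_j$.

Apply (S4) once more, with $h_1=\cos\alpha$ and $h_2=\sin\alpha$, where $\alpha$ rises linearly from 0 to $\pi/2$ on $1\le z\le4$. Raising the modulus at fixed phase can only increase $Q$, and $|\psi|^2\le3/2$. Hence

$$Q_{\psi_*}(w)\ge Q_\psi(h_1w)+\left(\frac12-\frac{\pi^2}{36}\right)\int_{z>1}|w|^2 .$$

Together with (S10) and $Q_{\psi_*}(w)\ge\|\nabla w\|^2-\|w\|^2$, this shows that $Q_{\psi_*}$ is equivalent to the squared $H^1(\mathbb R^2)$ norm.

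*Nonlinear stability.* For a solution $\psi_*+w$, equation (1) becomes exactly $\partial_tw=-iG'(w)-\varepsilon w$. Here $G'$ is the real $L^2$ gradient of

$$G(w)=\tfrac12Q_{\psi_*}(w)+\int\left[\mathrm{Re}(\bar\psi_*w)\,|w|^2+\tfrac14|w|^4\right].$$

This equation is locally well posed in $H^1$ by the standard theory [19]. For small $w$, the Sobolev inequality gives $G\asymp\|w\|_{H^1}^2$ and

$$\frac{dG}{dt}=-\varepsilon\langle G'(w),w\rangle=-2\varepsilon G\,[1+O(G^{1/2})].$$

Small perturbations thus remain small, exist for all times, and decay exponentially. The correction $O(G^{1/2})$ is then integrable in time, so $\|w(t)\|_{H^1}\le C_*e^{-\varepsilon t}\|w(0)\|_{H^1}$, with $C_*$ depending on the state. This proves Theorem 2. ∎

## References

1. I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).
2. A. Amo *et al.*, Nature Phys. **5**, 805 (2009).
3. S. Pigeon, I. Carusotto and C. Ciuti, Phys. Rev. B **83**, 144513 (2011).
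4. D. Sanvitto *et al.*, Nature Photon. **5**, 610 (2011).
5. T. Boulier *et al.*, Sci. Rep. **5**, 9230 (2015); arXiv:1405.1375.
6. T. Boulier *et al.*, Phys. Rev. Lett. **116**, 116402 (2016); arXiv:1509.02680.
7. K. Guerrero, K. Falque, E. Giacobino, A. Bramati and M. J. Jacquet, arXiv:2507.14539.
8. I. Gnusov *et al.*, Sci. Adv. **9**, eadd1299 (2023).
9. Y. del Valle-Inclan Redondo *et al.*, Nano Lett. **23**, 4564 (2023).
10. S. N. Alperin and N. G. Berloff, Optica **8**, 301 (2021).
11. I. Amelio and I. Carusotto, Phys. Rev. B **101**, 064505 (2020).
12. A. Contreras and R. L. Jerrard, arXiv:1911.06914.
13. A. Aftalion and R. Rodiac, arXiv:2511.08744.
14. R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); X. Chen, C. M. Elliott and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).
15. P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.
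16. M. Marcus, V. J. Mizel and Y. Pinchover, Trans. Amer. Math. Soc. **350**, 3237 (1998).
17. M. del Pino, M. Kowalczyk and M. Musso, J. Funct. Anal. **239**, 497 (2006).
18. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Chap. 6.
19. T. Kato, Ann. Inst. H. Poincaré Phys. Théor. **46**, 113 (1987).
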